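\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diam}{diam}

\title{Exponential Riesz bases in $L^2$ on countably many intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a bounded union of intervals with countable boundary. We prove that $L^2(E)$ has an exponential Riesz basis whose frequencies are an almost periodic complex perturbation of a progression if and only if $E$ can be cut into finitely many pieces with countable boundary and glued into an interval. If the accumulation points of the boundary form a $\Lambda(p)$-set, $p>2$, the same condition decides the existence of any exponential Riesz basis with frequencies in a strip. Without this assumption a new effect appears: there is a set which cannot be glued and yet has a Riesz basis with real frequencies.
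\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponential systems}
Let $E\subset\R$ be a bounded set of positive measure, and let $\Lambda\subset\C$ lie in a horizontal strip. The system $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is a \emph{Riesz basis} in $L^2(E)$ if it is complete and
\[
\Big\|\sum c_\lambda e^{i\lambda t}\Big\|^2_{L^2(E)}\asymp\sum|c_\lambda|^2
\]
for all finite sums. Equivalently, $\Lambda$ is a complete interpolating sequence for the Paley--Wiener space $PW_E$: the map $f\mapsto\big(\int_E f(t)e^{i\lambda t}dt\big)_{\lambda\in\Lambda}$ is an isomorphism of $L^2(E)$ onto $\ell^2(\Lambda)$.

For an interval such systems were described by B.S.~Pavlov \cite{Pav}. For a disconnected set the first question is whether there are any. K.~Seip \cite{Seip} found a basis on any two intervals. On any finite union of intervals, Y.~Lyubarskii and I.~Spitkovsky \cite{LS} found a basis with complex frequencies, and G.~Kozma and S.~Nitzan \cite{KN} found one with real frequencies. Y.~Belov and M.~Mironov \cite{BM} gave sufficient conditions for two intervals that are close to necessary. They also compared bases on $E$ with bases on the interval obtained by gluing the two parts of $E$.

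\medskip

Much less is known for infinitely many intervals. G.~Kozma, S.~Nitzan and A.~Olevskii \cite{KNO} constructed such a union with no real Riesz basis. Recently D.G.~Lee \cite{Lee} showed that there is never one if the boundary has exactly one accumulation point. His proof adapts the method by which J.~Ortega-Cerd\`a \cite{OC} treated balls and triangles; see also Z.~Wan \cite{Wan}. The positive results known to us require arithmetic structure. They concern sets that multi-tile with a lattice (S.~Grepstad and N.~Lev \cite{GL1}, M.~Kolountzakis \cite{Kol}), and sets that can be rearranged into a suitable interval by translations from a group of rank two \cite{GL2}.

We study the existence problem for all bounded sets with countable boundary, and show that it is governed by gluing.

\subsection{Gluing}
We identify sets and functions that agree almost everywhere. For a function $f$ on $\R$ or on $\T=\R/2\pi\Z$, let $\sing f$ be the set of points in no neighbourhood of which $f$ is constant. Put $\partial E=\sing 1_E$, and let $K'$ denote the set of accumulation points of a set $K$. A \emph{step function} is a bounded, compactly supported, integer-valued function $f$ with countable $\sing f$.

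From now on $E$ is bounded, $\partial E$ is countable, and, after a dilation, $|E|=2\pi$. We may take $E$ open, with $\overline E=E\cup\partial E$. Thus $E$ is a union of intervals whose endpoints have at most countably many accumulation points.

\begin{definition}
The set $E$ can be glued if it is a disjoint union of finitely many sets $E_j$ with countable boundary such that some translates $E_j+t_j$ form a partition of an interval.
\end{definition}

This property can be read off from the boundary. Let $[f]_c$ be the germ of $x\mapsto f(c+x)$ at $0$, taken modulo the germs that are constant on each side of $0$. For a step function, $[f]_c\ne0$ exactly when $c\in(\sing f)'$. Given a countable compact set $L$ and a finite set $F$, join two points of $L$ if their difference is in $\pm F$. We call the components of this graph the \emph{$F$-clusters} of $L$. They are finite by Lemma \ref{lem:finite}.

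\begin{definition}
A step function $f$ is balanced if there are a countable compact set $L\supset(\sing f)'$ and a finite set $F$ such that $\sum_{c\in C}[f]_c=0$ for every $F$-cluster $C$ of $L$.
\end{definition}

A \emph{trigonometric polynomial} is a finite sum $\sum a_je^{i\beta_jn}$ with arbitrary real $\beta_j$. Uniform limits of such sums are called \emph{almost periodic}.

\subsection{Main results}
Our first theorem holds for every countable boundary.

\begin{thrm}\label{thrm:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $E$ can be glued;
\item $1_E$ is balanced;
\item for every $\e>0$ there is a trigonometric polynomial $\f:\Z\to\C$ with $\sup|\f|<\e$ such that $\{e^{i(n+\f(n))t}\}_{n\in\Z}$ is a Riesz basis in $L^2(E)$;
\item $\{e^{i(n+\f(n))t}\}_{n\in\Z}$ is a Riesz basis in $L^2(E)$ for some almost periodic $\f:\Z\to\C$.
\end{enumerate}
\end{thrm}

Neither the translations nor the way in which the intervals accumulate are restricted. Every finite union of intervals can be glued, so the theorem contains the existence result of \cite{LS}.

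We turn to arbitrary bases. Recall \cite{Rud} that $L\subset\R$ is a \emph{$\Lambda(p)$-set} if
\[
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\Big|\sum_{c\in L}a_ce^{ics}\Big|^pds\lesssim\Big(\sum_{c\in L}|a_c|^2\Big)^{p/2}
\]
for all finite sums. Examples are finite sets, lacunary sequences, rationally independent sets, and finite unions of their translates. Among them are countable compact sets of every Cantor--Bendixson rank.

\begin{thrm}\label{thrm:thin}
Suppose that $(\partial E)'$ is a $\Lambda(p)$-set for some $p>2$. Then $L^2(E)$ has an exponential Riesz basis with frequencies in a horizontal strip if and only if $E$ can be glued.
\end{thrm}

The assumption concerns only the accumulation points, and the endpoints themselves are arbitrary. A single accumulation point can never be balanced, so the negative results of \cite{KNO} and \cite{Lee} are special cases.

One might expect the assumption in Theorem \ref{thrm:thin} to be an artefact of the proof. In fact it cannot be omitted.

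\begin{thrm}\label{thrm:example}
There is a set $E$ with finite $(\partial E)''$ and the following properties.
\begin{enumerate}
\item For every $\e>0$ there is a Riesz basis $\{e^{i\lambda_nt}\}_{n\in\Z}$ in $L^2(E)$ with real $\lambda_n$ and $|\lambda_n-n|<\e$.
\item $E$ cannot be glued. Hence $\lambda_n-n$ is not almost periodic for any Riesz basis in $L^2(E)$.
\item Translating one piece of $E$, with countable boundary, gives a set that has no exponential Riesz basis with frequencies in a strip.
\end{enumerate}
\end{thrm}

Thus no condition that is invariant under cutting and translating can describe all sets with countable boundary that have a Riesz basis.

\begin{rmk}
The frequencies in Theorem \ref{thrm:main} are complex in general, although arbitrarily close to the integers. They can be chosen real if the first or the last interval of $E$ is long enough (Proposition \ref{prop:real}). We do not know whether they can always be chosen real.
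\end{rmk}

\subsection*{Organization of the paper and notations}
Section 2 contains auxiliary lemmas. The necessary conditions are proved in Section 3. The bases are constructed in Section 4, which completes the proofs of Theorems \ref{thrm:main} and \ref{thrm:thin}. Section 5 deals with real frequencies and Theorem \ref{thrm:example}.

The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ a two-sided one. We write $K^{(\alpha)}$ for the derived set of $K$ of ordinal order $\alpha$. For $f\in L^2(\T)$ we put $\hat f(n)=\int_\T f(x)e^{inx}dx$, so that multiplying $\hat f$ by $e^{i\beta n}$ translates $f$ by $\beta$.

\section{Preliminary results}

\begin{lem}\label{lem:finite}
The $F$-clusters of a countable compact set $L$ in $\R$ or $\T$ are finite.
\end{lem}

\begin{proof}
An infinite cluster contains an infinite path without repeated vertices. Such paths form a shift-invariant subset of $L^{\mathbb N}$. This subset is compact, because for fixed $i,j$ the difference of the $i$-th and $j$-th vertices takes finitely many values. Choose a minimal non-empty closed invariant subset $\Omega$. The initial points of its paths form a countable compact set, which has an isolated point $x$. The paths starting at $x$ form an open subset of $\Omega$, and by minimality every orbit in $\Omega$ visits it infinitely often. So some path passes through $x$ twice, a contradiction.
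\end{proof}

\begin{lem}\label{lem:group}
The balanced functions form a group. It contains all step functions with finite singular set, and all differences $g-g(\cdot-\gamma)$ with $g$ a step function. The $2\pi$-periodization of a balanced function on $\R$ is balanced on $\T$.
\end{lem}

\begin{proof}
If $L$ and $F$ are enlarged, each new cluster consists of old clusters and of points where the germ is zero. This gives the group property. For $g-g(\cdot-\gamma)$ take $L=\sing g\cup(\sing g+\gamma)$ and $F=\{\gamma\}$; the sum over a cluster telescopes. For the periodization, project $L$ and $F$ to $\T$. The preimage in $L$ of a cluster is then a union of clusters.
\end{proof}

Let $w\geq0$ be a step function on $\T$. As in \cite{KN}, we consider its level sets $W_j=\{w>j\}$, $j\geq0$. We say that a bounded sequence $\f:\Z\to\C$ \emph{solves} $w$ if
\[
(f_j)\mapsto\sum_j\f^j\hat f_j
\]
is an isomorphism of $\bigoplus_jL^2(W_j)$ onto $\ell^2(\Z)$. Every $\f$ solves the constant function $1$. Put
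\[
w_E(x)=\sum_{k\in\Z}1_E(x+2\pi k),\qquad w^\beta=\sum_j1_{W_j+j\beta}\quad(\beta\in\T).
\]
We call the passage from $w$ to $w^\beta$ a \emph{step}. It is a discrete form of the transport--collapse operator of Y.~Brenier \cite{Bre}. A step preserves the mean value and does not increase the maximum. By Lemma \ref{lem:group} it takes balanced functions to balanced functions.

\begin{lem}\label{lem:confluence}
The following statements hold for all sufficiently small $\e>0$.
\begin{enumerate}[(a)]
\item If $\f$ solves $w_E$, then $\{e^{i(n+\e\f(n))t}\}_{n\in\Z}$ is a Riesz basis in $L^2(E)$.
\item If $\f$ solves $w^\beta$, then $e^{i\beta n}(1+\e\f(n))$ solves $w$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we have to invert an operator of the form
\[
(u_k)\mapsto\Big(\int_0^{2\pi}\sum_ku_k(x)\,g_k(x,\e\f(n))\,e^{inx}dx\Big)_{n\in\Z},\qquad u_k\in L^2(X_k),
\]
with finitely many $k$. In (a), $X_k=(E-2\pi k)\cap[0,2\pi)$ and $g_k(x,\theta)=e^{i(x+2\pi k)\theta}$. In (b), $X_k=W_k+k\beta$ and $g_k(x,\theta)=(1+\theta)^k$. In both cases $\f$ solves $v=\sum_k1_{X_k}$.

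Write $\sum_ku_k(x)g_k(x,\theta)=\sum_{j\geq0}a_j(x)\theta^j$. The map that sends $(u_k(x))_{k:\,x\in X_k}$ to $(a_j(x))_{j<v(x)}$ is given, up to a triangular factor, by a Vandermonde matrix with separated nodes. So it is invertible uniformly in $x$, and we may take $f_j=\e^ja_j1_{\{v>j\}}$ as new unknowns. For $j\geq v(x)$ we get
\[
\e^j|a_j(x)|\leq C^{j+1}\e^j\max_{i<v(x)}|a_i(x)|\leq C^{j+1}\e^{j-v(x)+1}\max_i|f_i(x)|.
\]
Our operator equals $\sum_j\e^j\f^j\hat a_j$. In the new unknowns it therefore differs from the isomorphism $\sum_j\f^j\hat f_j$ by $O(\e)$ in norm.
\end{proof}

If $w\leq2$, then $w=1+1_D-1_Z$ with disjoint sets $D$ and $Z$. Here $W_0=\T\setminus Z$ and $W_1=D$. Hence $\f$ solves $w$ if and only if
\begin{equation}\label{eq:T}
T_\f:L^2(D)\to L^2(Z),\qquad T_\f f=1_Zg,\quad\text{where }\hat g=\f\hat f,
\end{equation}
is an isomorphism. Convolution operators were applied to multiband interpolation in \cite{Kat,LS}.

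\section{Necessary conditions}

\begin{prop}\label{prop:ness}
Let $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ be a Riesz basis in $L^2(E)$ with $\Lambda$ in a horizontal strip. Suppose that either
\begin{enumerate}[(a)]
\item $\Lambda=\{n+\f(n)\}$ with almost periodic $\f$, or
\item $(\partial E)'$ is a $\Lambda(p)$-set for some $p>2$.
\end{enumerate}
Then $1_E$ is balanced.
\end{prop}

The idea of passing to a stationary Hilbert space comes from \cite{OC,Lee}, and the finite approximation of a Neumann series is close to an argument in \cite{Wan}. Those papers rule out bases. Here we have to recover the translations that match the boundary. Throughout the section $L=(\partial E)'$ and $\chi_\xi(s)=e^{i\xi s}$.

\subsection{Passing to mean values}
Let $M_m$ be the Fourier multiplier with symbol $m$, so that $M_m\chi_\xi=m(\xi)\chi_\xi$. Fix $\omega\in C_c^\infty(\R)$ equal to $1$ near $\overline E$, and put
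\[
Rf=\big((M_\omega f)(\lambda)\big)_{\lambda\in\Lambda},\qquad G=R^*R,\qquad f\in L^2(\R).
\]
The number of points of $\Lambda$ in a unit square is bounded. Hence $G$ is an integral operator with a smooth kernel which, together with its derivatives, decays faster than any power of the distance to the diagonal. We call such operators \emph{regular}. In case (a) the translates of each $G\chi_\xi$ are precompact in the uniform norm, so $G$ preserves almost periodic functions.

For small $x$ our system is a Riesz basis in $L^2(E-x)$ with uniform bounds. So there are $0<A\leq B$ such that, with $Q_x=M_{1_{E-x}}$,
\begin{equation}\label{eq:ineq}
0\leq G\leq B,\qquad Q_xGQ_x\geq AQ_x,\qquad GQ_xG\geq AG.
\end{equation}
The last inequality follows from $RQ_xR^*\geq A$.

Let $\mathcal U$ be the algebra of bounded uniformly continuous functions on $\R$. Let $\M$ be an extreme point of the set of translation invariant means on $\mathcal U$. It is an ergodic probability measure $\mu$ on the maximal ideal space of $\mathcal U$. Translations act on $\HH=L^2(\mu)$ as a strongly continuous unitary group; let $\PP$ be its spectral measure. By ergodicity $\PP(\{\xi\})\HH=\C\chi_\xi$. We also have
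\[
\PP(\Delta)(\chi_\xi u)=\chi_\xi\,\PP(\Delta-\xi)u.
\]
For $m\in C_c^\infty$ the operator $M_m$ acts on $\HH$ as $\int m\,d\PP$.

Suppose that $W$ is a constant plus a regular operator, and $W\geq0$ on $L^2(\R)$. For $f\in\mathcal U$ we have
\[
\int_I\bar f\,Wf=\langle W1_If,1_If\rangle+O(1)
\]
uniformly over all intervals $I$. Divide by $|I|$, apply $\M$ in the position of $I$, and let $|I|\to\infty$. We obtain $\M(\bar fWf)\geq0$. In particular $G$ extends to $\HH$, and $0\leq G\leq B$ there.

Apply the same argument to $M_m(G-A)M_m$ with real $m\in C_c^\infty(E-x)$, and to $GM_mG-AG$ with $m\in C_c^\infty$, $m\geq1_{\overline E-x}$. Passing to the limit in $m$, we get on $\HH$ the second inequality in \eqref{eq:ineq} with $\PP(E-x)$ in place of $Q_x$, and the third with $\PP(\overline E-x)$.

Let $\HH_1$ be the smallest closed subspace that contains $\chi_c$, $c\in L$, and is invariant under $G$ and under translations. It is separable, so it contains only countably many $\chi_\xi$. Since $\partial E$ is countable, $\PP(\partial E-x)$ vanishes on $\HH_1$ for all $x$ outside a countable set. Small $x$ with this property will be called \emph{admissible}. From now on $Q_x$ denotes $\PP(E-x)$. Then \eqref{eq:ineq} holds on $\HH_1$ for admissible $x$.

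Define on $\HH_1$
\begin{equation}\label{eq:Pi}
\Pi_x=(Q_xGQ_x)^{-1}Q_xG=\frac1B\sum_{k\geq0}\Big(Q_x-\frac1BQ_xGQ_x\Big)^kQ_xG.
\end{equation}
The series converges uniformly in $x$, and $\Pi_x$ is a projection onto $Q_x\HH_1$ of norm at most $B/A$.

\begin{lem}\label{lem:lower}
Let $x,y$ be admissible and $Y=(E-y)\setminus(E-x)$. If $f\in\HH_1$, $Q_xf=f$ and $Q_yf=0$, then $\|\PP(Y)\Pi_yf\|\geq\frac AB\|f\|$.
\end{lem}

\begin{proof}
We have $Q_yG(1-\Pi_y)=0$. By the last inequality in \eqref{eq:ineq} this gives $G(1-\Pi_y)=0$. Hence $\Pi_x\Pi_y=\Pi_x$, and
\[
f=\Pi_x\Pi_yf=\Pi_x\PP(Y)\Pi_yf+Q_xQ_y\Pi_yf.
\]
Applying $1-Q_y$, we get $f=(1-Q_y)\Pi_x\PP(Y)\Pi_yf$.
\end{proof}

\subsection{An approximation lemma}
Define $J:\ell^2(L)\to\HH_1$ by $Ja=\sum a_c\chi_c$. In case (a) let $\mathcal V$ be the space of almost periodic functions, and let $q=\infty$. In case (b) let $\mathcal V=L^\infty(\mu)$ and $1/q=1/2-1/p$. By H\"older's inequality, in both cases
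\begin{equation}\label{eq:holder}
\|v\,Ja\|_{\HH}\lesssim\|v\|_{L^q(\mu)}\|a\|,\qquad v\in\mathcal V.
\end{equation}

Consider families of operators $V_y:\ell^2(L)\to\HH$ indexed by admissible $y$. A family is \emph{elementary} if
\[
V_ya=v\,J(m_ya),\qquad v\in\mathcal V,\quad\sup_y\|m_y\|_{\ell^\infty(L)}<\infty,
\]
where $v$ does not depend on $y$. It is \emph{tame} if for each $\e>0$ there is a finite sum $V'_y$ of elementary families with $\limsup_{y\to0}\|V_y-V_y'\|\leq\e$.

In this definition we may require each $v$ to be \emph{pure}, that is, either equal to some $\chi_\gamma$ or orthogonal to all $\chi_\gamma$. In case (a) this is clear. In case (b) the orthogonal projection onto the span of the $\chi_\gamma$ is a conditional expectation. The projection of $v$ is therefore bounded and is an $L^q$-limit of trigonometric polynomials, and \eqref{eq:holder} applies.

\begin{lem}\label{lem:tame}
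The family $\Pi_yJ$ is tame.
\end{lem}

\begin{proof}
In view of \eqref{eq:Pi}, it is enough to show that $GV_y$ and $Q_yV_y$ are tame for every elementary $V_y$.

Let $W$ be $G$ or $M_m$ with $m\in C_c^\infty$. By \eqref{eq:holder} we may assume $v\in\mathcal U$. The map $\xi\mapsto\bar\chi_\xi W(v\chi_\xi)$ is smooth with values in $\mathcal U\cap\mathcal V$. After a smooth cutoff we expand it in a Fourier series:
\[
\bar\chi_cW(v\chi_c)=\sum_ke^{ik\delta c}v_k\quad(c\in L),\qquad\sum_k\|v_k\|_\infty<\infty.
\]
Then $WV_ya=\sum_kv_k\,J(e^{ik\delta\,\cdot}m_ya)$, so $WV_y$ is tame.

For $Q_yV_y$ we may assume that $v$ is pure. If $v=\chi_\gamma$, then $Q_yV_y$ is elementary, with multiplier $m_y(c)1_E(c+\gamma+y)$. It remains to treat case (b) with $v$ orthogonal to all $\chi_\gamma$.

We claim that for every $\xi\in\R$ and $\e>0$ there is an open interval $I\ni\xi$ such that
\begin{equation}\label{eq:claim}
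\|\PP(I)(v\,Ja)\|\leq\e\|a\|,\qquad a\in\ell^2(L).
\end{equation}
Fix $\rho\in C_c^\infty$ equal to $1$ on $[-2,2]$. For $c\in L$ let $v^c$ be the image of $v$ under the multiplier $\rho((\cdot-\xi+c)/\delta_c)$. As $\delta_c\to0$, the function $v^c$ stays bounded in $L^\infty$ and tends in $L^2$ to $\PP(\{\xi-c\})v=0$. So it tends to $0$ in $L^q$. Since $L$ is countable, we can choose the $\delta_c$ so that $\sum_c\|v^c\|_q$ is as small as we wish.

Finitely many of the intervals $(c-\delta_c,c+\delta_c)$ cover $L$. Split $a=\sum a^c$ into disjointly supported parts subordinate to this cover. Let $I$ be centred at $\xi$ and shorter than each of these intervals. If $|c'-c|<\delta_c$, the symbol defining $v^c$ equals $1$ on $I-c'$. Therefore $\PP(I)(v\,Ja^c)=\PP(I)(v^c\,Ja^c)$, and \eqref{eq:claim} follows from \eqref{eq:holder}.

Apply \eqref{eq:claim} at each of the countably many points of $\partial E$, with summable errors. This gives an open set $U\supset\partial E$ with $\sup_y\|\PP(U)V_y\|\leq\e$. Choose $m\in C_c^\infty$, $0\leq m\leq1$, which coincides with $1_{E-y}$ outside $U$ for all small $y$. For such $y$ we have $\|Q_yV_y-M_mV_y\|\leq\e$, and $M_mV_y$ is tame.
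\end{proof}

\subsection{Proof of Proposition \ref{prop:ness}}
By Lemma \ref{lem:tame} there is a finite sum $V_y$ of elementary families, with pure functions $v_i$, such that
\[
\|\Pi_yJ-V_y\|\leq A/(2B)
\]
for all small admissible $y$. Let $F$ be the set of those $\gamma$ for which $\chi_\gamma$ is one of the $v_i$. Let $C$ be an $F$-cluster of $L$. We show that $\sigma(x)=\sum_{c\in C}1_E(c+x)$ is constant on each side of $0$ for small $x$.

Suppose it is not. Then there are admissible $x_n,y_n\to0$, all of the same sign, with $\sigma(x_n)>\sigma(y_n)$. Put
\[
X_n=(E-x_n)\setminus(E-y_n),\qquad Y_n=(E-y_n)\setminus(E-x_n).
\]
The set $C\cap X_n$ has more points than $C\cap Y_n$. So there is a unit vector $a_n$ supported on $C\cap X_n$ with $\PP(C\cap Y_n)\Pi_{y_n}Ja_n=0$. By Lemma \ref{lem:lower}, $\|\PP(Y_n\setminus C)\Pi_{y_n}Ja_n\|\geq A/B$. Hence $u_n=V_{y_n}a_n$ satisfies
\begin{equation}\label{eq:contra}
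\|\PP(Y_n\setminus C)u_n\|\geq A/(2B).
\end{equation}

The vectors $u_n$ are bounded and lie in the finite-dimensional span of the functions $v_i\chi_c$, $c\in C$. The projection $\PP(L\setminus C)$ annihilates this span. Indeed, $(C+F)\cap L\subset C$, and if $v_i$ is orthogonal to all characters then so is $v_i\chi_c$. Next, the function $1_E$ is constant on each side of any point $\xi\notin L$, so such a point lies in only finitely many $Y_n$. Thus $\PP(Y_n\setminus L)\to0$ strongly. This contradicts \eqref{eq:contra}. \qed

\section{Sufficient conditions}

The construction rests on the following combinatorial fact.

\begin{prop}\label{prop:steps}
A balanced step function $w\geq0$ on $\T$ with mean value $1$ can be turned into the constant $1$ by finitely many steps.
\end{prop}

It helps to think of $w(x)$ as a stack of tokens at the point $x$, at the levels $0,\dots,w(x)-1$. In a step each token of level $j$ moves by $j\beta$. The tokens then fall down, keeping their order. The level of a token never increases.

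\subsection{Reduction to two levels}

\begin{lem}\label{lem:two}
Let $w\geq0$ be a step function with mean value $1$, and let $\beta/\pi$ be irrational. After finitely many steps with this $\beta$ we have $w\leq2$.
\end{lem}

\begin{proof}
Let $N=\max w\geq3$. It suffices to show that the maximum decreases. We work on one orbit of the rotation by $\beta$ that avoids $\sing w$, and identify it with $\Z$.

Suppose that some token has level $N-1$ after $r$ steps, and that it started at $0$. It had level $N-1$ all the time. After the $s$-th step it is at $s(N-1)$, on top of a token $t_s$ of level $N-2$. From then on $t_s$ is slower, so $t_1,\dots,t_r$ are distinct. In each of the first $s$ steps $t_s$ moved by $N-2$ or $N-1$, so it started in $[0,s]$.

Initially, therefore, the sites $0,\dots,r$ carried at least $r$ tokens of level at least $N-2$. A site with $i\in\{1,2\}$ such tokens carries $N-2+i\geq iN/2$ tokens in all. So the sum of $w$ over these $r+1$ sites is at least $3r/2$. But $w$ is Riemann integrable, and by equidistribution this sum is $r+o(r)$ uniformly in the starting point. Hence $r$ is bounded.
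\end{proof}

\subsection{Proof of Proposition \ref{prop:steps}}
By Lemma \ref{lem:two} we may assume $w=1+1_D-1_Z$, where $D\cap Z=\varnothing$ and $|D|=|Z|$. A step replaces these sets by
\[
D^\beta=(D+\beta)\setminus Z,\qquad Z^\beta=Z\setminus(D+\beta).
\]
If $K=\partial D\cup\partial Z$ is empty, then $w=1$. Otherwise let $\alpha$ be the largest ordinal with $K^{(\alpha)}\ne\varnothing$. The set $K^{(\alpha)}$ is finite, and steps do not increase $\alpha$. A decreasing sequence of ordinals is finite, so it is enough to make $K^{(\alpha)}$ empty. We keep $\alpha$ fixed from now on.

\medskip
\emph{Particles.} Call the germ at $0$ of a step function $g$ \emph{small} if $0\notin(\sing g)^{(\alpha)}$. The small germs form a ring that is invariant under $x\mapsto-x$. A \emph{particle} is an element $y$ of the disjoint union of $\partial D$ and $\partial Z$. Its \emph{side} $s(y)$ and its germ $g_y$ are
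\[
\begin{array}{lll}
s(y)=1,&g_y(x)=1_D(y+x)&\text{for }y\in\partial D,\\[2pt]
s(y)=0,&g_y(x)=-1_Z(y+x)&\text{for }y\in\partial Z.
\end{array}
\]
A particle is \emph{essential} if its germ is not small. There are finitely many essential particles, and we have to get rid of them.

At every moment,
\begin{equation}\label{eq:sum}
\text{the sum of the germs of the essential particles is small.}
\end{equation}
For $\alpha=0$ this says that the jumps of $w$ add up to zero. For $\alpha\geq1$ we use that $w$ is balanced. Let $C$ be the union of the clusters that meet $K^{(\alpha)}$. The germ $\sum_{c\in C}(w(c+x)-1)$ is constant on each side of $0$, and so it is small. It differs from the sum in \eqref{eq:sum} by finitely many small germs.

\medskip
\emph{A counter.} Let $\mathcal A$ be the finite algebra of germs of sets generated by the germs of the present essential particles and by their reflections. This algebra will not be changed. We call a germ \emph{measurable} if it is constant on each atom of $\mathcal A$. We shall maintain the property that all essential particles have measurable germs.

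Two atoms are \emph{twins} if every small measurable germ takes the same value on them. The indicator of a class of twins is small. So a measurable germ is small if and only if it takes equal values on each pair of twins. For an ordered pair of twins $\tau=(\Omega,\Omega')$ write $\Delta_\tau g=g(\Omega)-g(\Omega')$, and put
\[
\mathcal N=\sum_\tau\ \sum_{y\text{ essential}}|\Delta_\tau g_y|.
\]
This is a non-negative integer, and it vanishes only if there are no essential particles. We show that it can be decreased whenever it is positive.

If $\mathcal N>0$, then by \eqref{eq:sum} there are essential particles $p,q$ and a pair $\tau_0$ with
\begin{equation}\label{eq:opposite}
\Delta_{\tau_0}g_p=-\Delta_{\tau_0}g_q\ne0.
\end{equation}
We want to bring $p$ and $q$ together. The difficulty is that the same step may bring another essential particle to a point whose germ is not measurable.

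\medskip
\emph{Generic steps.} Call $\beta$ \emph{generic} if no non-zero multiple of it belongs to the group generated by the current set $K$. This excludes countably many $\beta$. A generic step induces a bijection of particles. The particle $y$ moves to $y+s(y)\beta$, its germ changes by an additive constant, and its new side is
\begin{equation}\label{eq:side}
1-1_Z(y+\beta)\ \text{ if }s(y)=1,\qquad1_D(y-\beta)\ \text{ if }s(y)=0.
\end{equation}
So generic steps preserve measurability, $\mathcal N$ and \eqref{eq:opposite}.

Call a pair of particles $(y,y')$ \emph{bad} if $y-y'=p-q$, one of the two is essential, and the germ of the other is not measurable. There are finitely many bad pairs. After a generic step a pair is bad if and only if it was bad before the step and satisfied
\begin{equation}\label{eq:persist}
s(y)-s(y')=s(p)-s(q).
\end{equation}
Perform generic steps until the number of bad pairs is as small as possible. From then on every bad pair stays bad under all further generic steps.

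\medskip
\emph{Putting $p$ and $q$ on opposite sides.} Suppose that both lie in $\partial D$; the other case is symmetric. Put $t=p-q$. If $Z+t\ne Z$, then by \eqref{eq:side} a suitable generic step puts them on opposite sides.

Let now $Z+t=Z$. By \eqref{eq:opposite} the set $H=D\triangle(D+t)$ has positive measure. The function $\beta\mapsto|(H+\beta)\cap Z|$ is continuous, and its mean $|H||Z|/2\pi$ lies strictly between $0$ and $|H|$. So for some generic $\beta$ both of the sets
\[
Z^\beta\triangle(Z^\beta+t)=(H+\beta)\cap Z,\qquad D^\beta\triangle(D^\beta+t)=(H+\beta)\setminus Z
\]
have positive measure. After this step $p$ and $q$ are still on a common side and differ by $t$, but neither set is invariant under $t$. We are back in the first case.

Thus we may assume $q\in\partial D$ and $p\in\partial Z$.

\medskip
\emph{No bad pairs remain.} Let $(y,y')$ be bad. It survives a generic step, so \eqref{eq:persist} gives $y'\in\partial D$ and $y\in\partial Z$. It also survives a second one, so \eqref{eq:persist} holds for the new sides \eqref{eq:side}. Thus for every generic $\beta$
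\[
1_D(y-\beta)+1_Z(y'+\beta)=1_D(p-\beta)+1_Z(q+\beta).
\]
Substitute $\beta=p-q+x=y-y'+x$. We obtain
\[
g_{y'}(-x)-g_y(x)=g_q(-x)-g_p(x).
\]
Three of these four germs are measurable, because $\mathcal A$ is invariant under reflection. Hence so is the fourth, a contradiction.

\medskip
\emph{The collision.} Now make the step with $\beta=p-q$. Fix a point $x$. Let $d$ be the germ of $1_D$ at $x-\beta$, and $z$ the germ of $1_Z$ at $x$. The germs of $1_{D^\beta}$ and $1_{Z^\beta}$ at $x$ are $(d-z)^+$ and $(d-z)^-$.

If $d$ and $z$ are both small, so are the new germs. Otherwise both are measurable, since there are no bad pairs, and then the new germs are measurable too. In this case the contribution $|\Delta_\tau d|+|\Delta_\tau z|$ to $\mathcal N$ is replaced by
\[
|\Delta_\tau(d-z)^+|+|\Delta_\tau(d-z)^-|=|\Delta_\tau d-\Delta_\tau z|,
\]
which is not larger. For $x=p$ and $\tau=\tau_0$ it is strictly smaller, by \eqref{eq:opposite}. So $\mathcal N$ decreases. \qed

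\subsection{Proof of Theorem \ref{thrm:main}}
If $E$ can be glued, then $1_E$ differs from the indicator of an interval by $\sum_j(1_{E_j}-1_{E_j+t_j})$. So (i) implies (ii) by Lemma \ref{lem:group}.

Assume (ii). Then $w_E$ is balanced and has mean value $1$. By Proposition \ref{prop:steps}, finitely many steps turn it into the constant $1$, which is solved by $\f=0$. Going backwards with Lemma \ref{lem:confluence}(b), we find a trigonometric polynomial that solves $w_E$. Lemma \ref{lem:confluence}(a) gives (iii).

The same steps give (i). Regard the points of $E$ lying over $x\in\T$, in increasing order, as the tokens at $x$. At the end there is exactly one token at almost every point of $[0,2\pi)$. The total displacement of a token takes finitely many values. As a function of the original point of $E$, it is locally constant outside a countable compact set. Its level sets are the required pieces.

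Clearly (iii) implies (iv). Finally, (iv) implies (ii) by Proposition \ref{prop:ness}(a). \qed

\subsection{Proof of Theorem \ref{thrm:thin}}
If there is a Riesz basis, then $1_E$ is balanced by Proposition \ref{prop:ness}(b), and $E$ can be glued by Theorem \ref{thrm:main}. The converse is contained in Theorem \ref{thrm:main}. \qed

\section{Examples}

\subsection{Real frequencies}

\begin{prop}\label{prop:real}
Suppose that $E$ can be glued and contains an interval $I$ that shares an endpoint with the convex hull of $E$. If $\diam E<|I|+|E|/2$, then $\f$ in Theorem \ref{thrm:main}(iii) can be chosen real.
\end{prop}

\begin{proof}
We may assume $I=(0,a)$ and $E\subset(0,b)$, with $a\leq2\pi\leq b<a+\pi$. Then $w_E=1+1_D-1_Z$, where $D\subset(0,b-2\pi)$ and $Z\subset(a,2\pi)$. So $Z-D\subset(\pi,2\pi)$.

Let $\f$ be a trigonometric polynomial that solves $w_E$. Terms with frequencies outside $(\pi,2\pi)$ modulo $2\pi$ do not contribute to the operator \eqref{eq:T}, so we delete them. Then $T_{\bar\f}=0$, and the real polynomial $\f+\bar\f$ solves $w_E$. It remains to apply Lemma \ref{lem:confluence}(a).
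\end{proof}

Attaching an interval does not change the germs $[1_E]_c$. So every set that can be glued acquires a real Riesz basis once a long enough interval is attached to one of its ends.

\subsection{Proof of Theorem \ref{thrm:example}}
We construct sets $D$ and $Z$ that can be matched only by infinitely many different translations, and a bounded $\f$ for which $T_\f$ is invertible. Each interval of $D$ is passed along a chain of auxiliary intervals. Along the chain it becomes concentrated on sparser and sparser sets of integers $n$. This makes room for infinitely many translations in a single bounded sequence.

\begin{lem}\label{lem:kernels}
There are finite sets $S_k\ni0$, $k\geq0$, with $S_0=\{0\}$ and $\diam S_k\to0$, and trigonometric polynomials $\Phi_k$ such that:
\begin{enumerate}[(a)]
\item $\sup_n\sum_k|\Phi_k(n)|<\infty$;
\item the coefficient of $\Phi_k$ at each frequency in $\pm(S_k-S_{k+1})$ is $(\#S_k\,\#S_{k+1})^{-1/2}$;
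\item all the $S_k$ and the spectra of all the $\Phi_k$ lie in a symmetric compact set $\Sigma\subset[-0.01,0.01]$ for which $\Sigma^*=\Sigma+\Sigma+\Sigma$ has measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-2,2]$ and $\int\psi=0$. For integers $u\geq0$ put
\[
\kappa_u(\theta)=2^{-u}\sum_{a\in\Z}\psi(2^{-u}a)e^{ia\theta}.
\]
By Poisson summation,
\[
|\kappa_u(\theta)|\lesssim\min\big(2^u|\theta|,(2^u|\theta|)^{-2}\big)+4^{-u},\qquad|\theta|\leq\pi.
\]
Hence $\sum_u|\kappa_u|\lesssim1$ and $\int_\T|\kappa_u|\lesssim2^{-u}$. Choose $2\pi$-periodic trigonometric polynomials $\rho_u$ with $|\kappa_u|\lesssim\rho_u\leq1/2$ and with mean values $\bar\rho_u\lesssim2^{-u}$.

Let $N_i$ bound the degrees of $\kappa_0,\dots,\kappa_i$ and $\rho_i$. Let $r_i>0$ decrease so fast that the sums $\sum_{i\geq0}a_ir_i$ with integers $|a_i|\leq N_i$ are distinct and form a set $\Sigma$ as in (c). Put
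\[
S(i;u,v)=\{ar_i+br_{i+1}:\ a,b\in\Z,\ 0\leq a<2^u,\ 0\leq b<2^v\}.
\]
At stage $i=0,1,\dots$ let $(u,v)$ run through
\[
(i,0),\ (i,1),\ \dots,\ (i,i+1),\ (i-1,i+1),\ \dots,\ (0,i+1).
\]
The last set of stage $i$ is the first set of stage $i+1$. This defines the sequence $S_k$. Of two consecutive sets, one is contained in the other and has half as many points. If the smaller of $S_k,S_{k+1}$ is $S(i;u,v)$, put
\[
\Phi_k(n)=\frac1{\sqrt2}\,\kappa_u(r_in)\,\kappa_v(r_{i+1}n)\prod_{l<i}\frac{1-\rho_l(r_ln)}{1-\bar\rho_l}.
\]
Products of this kind were used by J.~Fournier \cite{Fou} to construct bounded functions with prescribed Fourier coefficients.

The coefficient of $\Phi_k$ at $ar_i+br_{i+1}$ equals $2^{-u-v-1/2}$ whenever $|a|\leq2^{u+1}$ and $|b|\leq2^{v+1}$. This gives (b). To prove (a), note that at stage $i$ always $u=i$ or $v=i+1$, and that $\prod_l(1-\bar\rho_l)>0$. Writing $\rho_l$ for $\rho_l(r_ln)$, we bound the contribution of this stage to $\sum_k|\Phi_k(n)|$ by a constant times
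\[
(\rho_i+\rho_{i+1})\prod_{l<i}(1-\rho_l)\leq\rho_i\prod_{l<i}(1-\rho_l)+2\rho_{i+1}\prod_{l\leq i}(1-\rho_l).
\]
Both series telescope, and the sum over $i$ is at most $3$.
\end{proof}

\emph{Blocks.} Consider the directed graph whose vertices are the \emph{blocks} $b=(k,\pm)$, $k\geq0$, and whose arrows are
\[
(k,-)\to(k+1,-),\qquad(k+1,+)\to(k,+),\qquad(k,-)\to(k+1,+).
\]
The blocks $(k,\pm)$ and these three arrows have \emph{depth} $k$. We call the third arrow a \emph{bridge}. Let $\pi_j$ be the path from $(0,-)$ to $(0,+)$ that crosses the bridge of depth $j$. A block of depth $k$ lies on infinitely many paths $\pi_j$, all with $j\geq k-1$.

Choose numbers $\tau_0,\tau_1$ and $t_b$ in $(-0.02,0.02)$ with two properties. First, $t_b-\tau_{k\bmod2}\to0$ as the depth $k$ of $b$ grows. Second, no non-trivial integer linear combination of these numbers lies in $\Sigma^*$. A random choice works, since $|\Sigma^*|=0$. The \emph{sites} of a block $b$ of depth $k$ are the points of $t_b+S_k$. The \emph{frequencies} of an arrow $b\to b'$ of depth $k$ are the points of the spectrum of $\Phi_k$ shifted by $t_{b'}-t_b$.

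Let $s,s'$ be sites of blocks $c,c'$, and let $\gamma$ be a frequency of an arrow $\sigma=(b\to b')$. Then
\begin{equation}\label{eq:res}
s'-s-\gamma\in t_{c'}-t_c-t_{b'}+t_b+\Sigma^*.
\end{equation}
So $s'-s-\gamma$ can vanish only if $\sigma=(c\to c')$. Similarly, $s'-s$ can vanish only if $c=c'$.

Moreover, for each $k$ the non-zero numbers $|s'-s-\gamma|$ and $|s'-s|$ in which some block or arrow of depth at most $k$ takes part are bounded below by some $\delta_k>0$. Indeed, suppose that a sequence of the numbers $s'-s-\gamma\ne0$ tends to zero. We may assume that each of $c,c',\sigma$ is either constant, or goes to infinity with the parities of all depths fixed. They are not all constant, and they do not all go to infinity. In the limit, the linear form in \eqref{eq:res} takes a value in $\Sigma^*$, so it is trivial. The ends of an arrow have depths of different parity, so $b$ and $b'$ give different variables in the limit. Hence $c,c'$ give the same variables as $b,b'$. Then $c,c',\sigma$ are all constant or all go to infinity, a contradiction. The numbers $s'-s$ are treated in the same way. We take the sequence $\delta_k$ decreasing.

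\medskip
\emph{The sets.} Choose $\eta_j>0$ with
\[
\eta_0\leq10^{-3},\qquad\eta_j\leq\delta_{j+1}/100,\qquad\eta_{j+1}\leq\eta_j/100.
\]
Put $I_j^-=(2\eta_j,3\eta_j)$ and $I_j^+=(4\eta_j,5\eta_j)$. For $b=(k,\pm)$ let
\[
E_b=\bigcup_{j:\ b\in\pi_j}\big(t_b+S_k+I_j^\pm\big).
\]
Define
\[
D=1+\bigcup_{b\ne(0,+)}E_b,\qquad Z=2+\bigcup_{b\ne(0,-)}E_b,\qquad E=\big((0,2\pi)\setminus\overline Z\big)\cup(D+2\pi).
\]
By the choice of $\eta_j$, the intervals that form $D$ are disjoint, and so are those that form $Z$. We have $D\subset(0.9,1.1)$, $Z\subset(1.9,2.1)$, $|D|=|Z|$ and $w_E=1+1_D-1_Z$. The endpoints accumulate only at translates of the sites and of $\tau_0,\tau_1$. The sites accumulate only at $\tau_0$ and $\tau_1$. So $\partial E$ is countable and $(\partial E)''$ is finite.

\medskip
\emph{The basis.} For an arrow $\sigma$ of depth $k$ put $\Phi_\sigma=\Phi_k$. Let $y_\sigma=2\eta_k$ if $\sigma$ is a bridge, and $y_\sigma=0$ otherwise. Define
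\[
\f(n)=e^{in}\Big(\frac12+\sum_{\sigma=(b\to b')}e^{i(t_{b'}-t_b+y_\sigma)n}\,\Phi_\sigma(n)\Big).
\]
By Lemma \ref{lem:kernels}(a) the series converges boundedly. So $T_\f$ is the strong sum of the operators given by the separate terms, and each of these is a finite combination of translations.

Let us see which translations take an interval of $D$ to a set that meets $Z$. If the least depth involved is $k$, the intervals lie within $\delta_k/20$ of their sites, and $y_\sigma\leq\delta_k/50$. So an overlap is possible only when $s'-s-\gamma$, or $s'-s$ for the first term, is exactly zero. Thus the term $\frac12e^{in}$ takes each interval of $D$ to its copy in $Z$, if there is one. The term of an arrow $b\to b'$ acts only from the block $b$ to the block $b'$.

An arrow that is not a bridge takes $I_j^\pm$ to $I_j^\pm$, and the image meets $Z$ exactly when the arrow belongs to $\pi_j$. The bridge of depth $k$ takes $I_k^-$ onto $I_k^+$. For $j>k$ it takes $I_j^-$ into $(2\eta_k,2.1\eta_k)$, which misses all the intervals $I^+_i$.

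It follows that $T_\f$ is the orthogonal sum of operators $T_j\otimes\mathrm{Id}_{L^2(0,\eta_j)}$, one for each path $\pi_j=(b_0,\dots,b_N)$. Let $H_i$ be the space $\ell^2$ on the sites of $b_i$, and let $h_i\in H_i$ be the positive constant vector of norm one. Note that $H_0$ and $H_N$ are one-dimensional. By Lemma \ref{lem:kernels}(b), the operator $T_j:\bigoplus_{i<N}H_i\to\bigoplus_{i>0}H_i$ is given by
\[
T_j(x_0,\dots,x_{N-1})=\frac12\sum_{0<i<N}x_i+\sum_{0\leq i<N}\langle x_i,h_i\rangle\,h_{i+1}.
\]
It maps the span of $h_0,\dots,h_{N-1}$ to the span of $h_1,\dots,h_N$, and there it differs from a unitary operator by at most $1/2$ in norm. On the orthogonal complement it is multiplication by $1/2$. Hence $\|T_j^{-1}\|\leq2$ for all $j$, and $T_\f$ is an isomorphism.

All frequencies of $\bar\f$ lie in $(-1.1,-0.9)$, so $T_{\bar\f}=0$. Thus the real bounded sequence $\f+\bar\f$ solves $w_E$, and Lemma \ref{lem:confluence}(a) gives (1).

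\medskip
\emph{The set cannot be glued.} Translate the piece $2\pi+1+\bigcup_{b\ne(0,\pm)}E_b$ of $E$ by $1-2\pi$. It fills the corresponding gaps, and we obtain
\[
E_0=\big((0,2\pi)\setminus(2+E_{(0,+)})\big)\cup\big(2\pi+1+E_{(0,-)}\big).
\]
The boundary of $E_0$ has two accumulation points. The sum of the germs of $1_{E_0}$ at these points is $1-\sum_j1_{I_j^+}+\sum_j1_{I_j^-}$, which is not constant to the right of $0$. So $1_{E_0}$ is not balanced, and (3) follows from Proposition \ref{prop:ness}(b). By Lemma \ref{lem:group}, $1_E$ is not balanced either, and (2) follows from Theorem \ref{thrm:main}. \qed

\end{document}
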